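\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Xmax}{X_{max}}
\newcommand{\Omax}{\Omega_{max}}
\newcommand{\E}{\mathcal{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Equicontinuous factors and coverings of the circle]
{Maximal equicontinuous factors and coverings of the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barge, Kellendonk and Schmieding proved that the maximal equicontinuous
factor map of a tiling space induces an injection with torsion free cokernel
on first cohomology. We derive both assertions from one application of the
intermediate value theorem. The proof uses neither eigenfunctions nor the
structure of the factor, and it applies to every action of a connected group
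on a compact Hausdorff space.
\end{abstract}

\maketitle

\section{Introduction}
The translates of a repetitive tiling of $\R^n$ with finite local complexity
have a compact closure $\Omega$, the {\em hull} of the tiling, on which $\R^n$
acts minimally. Two of the basic invariants of this system are the \v{C}ech
cohomology of $\Omega$ and the {\em maximal equicontinuous factor}
$\pi:\Omega\to\Omax$. The main theorem of Barge, Kellendonk and Schmieding
(\cite[Corollary~3 and Theorem~5]{BKS}) ties them together:
{\em the homomorphism
$$\pi^*:H^1(\Omax)\to H^1(\Omega)$$
is injective and its cokernel is torsion free.}

The proof in \cite{BKS} goes through the group $\E$ of continuous eigenvalues.
First $\Omax$ is identified with the Pontryagin dual $\hat\E$, and then
$H^1(\hat\E)$ is identified with $\E$ by writing $\hat\E$ as an inverse limit
of tori. Injectivity is obtained from winding numbers (\cite{Schwartzman}),
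defined with the help of smooth representatives and an invariant measure. The
cokernel is handled by a separate argument, which shows that a continuous root
of an eigenfunction is an eigenfunction. The treatments of one-dimensional
tilings in \cite{AR} and of Cantor minimal systems in \cite{GHH} are also based
on eigenfunctions. Individual steps along this route can be shortened, but the
two identifications are what turn a statement about eigenfunctions into a
statement about $\pi^*$.

In this article we prove the theorem directly from the universal property
that defines $\pi$. Both identifications disappear, as do the winding numbers,
and a single lemma accounts for the kernel and the cokernel. Apart from the
definition of $\pi$, the only input is the description of $H^1$ by maps to the
circle, which \cite{BKS} uses as well. As a result we need not assume that
the action is minimal, that the space is metrizable, or that the group is
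abelian. It is enough that the group be connected.

Here is the idea. A class in the kernel of $\pi^*$ gives a function on
$\Omax$ which acquires a logarithm on $\Omega$, and a torsion class in the
cokernel gives one which acquires a root. Follow two nearby tilings as they are
translated. By equicontinuity, the two values of the function stay close
forever. The two values of the logarithm, or root, start close and move
continuously, so they can never get onto different branches, and they too
stay close forever. The logarithm or root therefore defines an equicontinuous
factor, and by maximality it was a function on $\Omax$ to begin with.

The principle that almost periodicity passes to continuous, well separated
branches is an old one: see Cameron (\cite{Cameron}) and Bohr and Flanders
(\cite{BF}) for almost periodic functions, and Sacker and Sell (\cite{SS}) for
finite extensions of minimal systems. Our lemma is a version of that principle,
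proved here from scratch, and what we add is the observation that it yields
the whole theorem. The passage from a torsion class to a root is taken from
\cite{BKS}, where it is attributed to Krasinkiewicz. A similar link between
torsion and intermediate cyclic extensions appears in \cite{GH}. Hauser and
J\"ager (\cite{HJ}) and Edeko (\cite{Edeko}) also play connectedness against
maximality, to show that $\pi$ has connected fibers when the space is locally
connected; the hull of a non-periodic tiling does not satisfy that hypothesis.

Section~\ref{prelim} fixes notation, and Section~\ref{main} contains the
entire proof. In Section~\ref{example} we apply the theorem to check, again
without computing $\E$, the example of \cite{BKS} in which the image of $\pi^*$
is not a direct summand.

\section{Preliminaries}\label{prelim}

\subsection{The maximal equicontinuous factor}
A dynamical system $(X,G)$ is a continuous action $(t,x)\mapsto t\cdot x$ of a
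topological group $G$, with identity $e$, on a compact Hausdorff space $X$. For
a tiling space, $X=\Omega$, $G=\R^n$ and $t\cdot T=T-t$. The system is
{\em equicontinuous} if the maps $x\mapsto t\cdot x$, $t\in G$, form an
equicontinuous family, as they do when $G$ acts by isometries. A
{\em factor map} is a continuous equivariant surjection.

The {\em maximal equicontinuous factor} (\cite{EG}) is the factor map
$\pi:X\to\Xmax$ onto an equicontinuous system through which every factor map
of $X$ onto an equicontinuous system factors. Here and below, a map
{\em factors through} $\pi$ if it equals $\varphi\circ\pi$ for some continuous
$\varphi$.

\subsection{Cohomology in degree one}
We write the circle additively, $\T=\R/\Z$, and let $q:\R\to\T$ be the quotient
map. In both $\R$ and $\T$, $|a|$ is the distance from $a$ to $0$. For a compact
Hausdorff space $X$, the first integer \v{C}ech cohomology group has the
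standard description, going back to Bruschlinsky (\cite{Br}),
$$H^1(X)=C(X,\T)\,/\,\{q\circ h: h\in C(X,\R)\}.$$
This is natural in $X$. Thus, with $[f]$ denoting the class of $f$, we have
$\pi^*[\varphi]=[\varphi\circ\pi]$.

\section{The factor map in degree one}\label{main}
Throughout this section $(X,G)$ is a dynamical system with $G$ connected.

\subsection{Lifts through coverings of the circle}
Let $p:S\to\T$ be either $q:\R\to\T$ or multiplication by an integer $k\ge1$ on
$\T$. In both cases $p$ is a homomorphism, and there is an $\epsilon_0>0$
(namely $1/2$, resp.\ $1/(2k)$) such that
\begin{equation}\label{expand}
|p(a)|\ge |a|\quad\mbox{whenever } |a|\le\epsilon_0 .
\end{equation}

\begin{lemma}\label{lift}
Let $g:X\to S$ be continuous. If $p\circ g$ factors through $\pi$, then so does
$g$.
\end{lemma}
\begin{proof}
Write $p\circ g=\varphi\circ\pi$, and fix $x\in X$ and
$0<\epsilon\le\epsilon_0$. As $\Xmax$ is equicontinuous and $\varphi$ is
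uniformly continuous, every $y$ close enough to $x$ satisfies
$$|g(y)-g(x)|<\epsilon\quad\mbox{and}\quad
\big|p\big(g(t\cdot y)-g(t\cdot x)\big)\big|<\epsilon\ \mbox{ for all }t\in G.$$
For such $y$, the continuous function $t\mapsto|g(t\cdot y)-g(t\cdot x)|$ is less
than $\epsilon$ at $t=e$ and, by (\ref{expand}), is never equal to $\epsilon$.
Since $G$ is connected, it is less than $\epsilon$ everywhere.

In other words, if we set $g_x(t):=g(t\cdot x)$, then $x\mapsto g_x$ is a
continuous map from $X$ to the space of bounded functions $G\to S$ with the
supremum metric. The group acts on that space by the isometries
$(s\cdot u)(t):=u(ts)$, and $s\cdot g_x=g_{s\cdot x}$. Hence $x\mapsto g_x$ is a
factor map onto an equicontinuous system.\footnote{The action on the image is
jointly continuous, because it is isometric and each orbit map
$s\mapsto g_{s\cdot x}$ is continuous.} It therefore factors through $\pi$, and
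so does $x\mapsto g_x(e)=g(x)$.
\end{proof}

\subsection{The kernel and cokernel of $\pi^*$}

\begin{theorem}\label{thm}
The homomorphism $\pi^*:H^1(\Xmax)\to H^1(X)$ is injective and has torsion free
cokernel.
\end{theorem}
\begin{proof}
Suppose that $\pi^*[\varphi]=0$, that is, $\varphi\circ\pi=q\circ h$ with
$h\in C(X,\R)$. By Lemma~\ref{lift}, $h=h'\circ\pi$ with $h'$ continuous. As
$\pi$ is onto, $\varphi=q\circ h'$, and so $[\varphi]=0$.

Suppose that $k[f]=\pi^*[\varphi]$ with $k\ge1$, that is,
$\varphi\circ\pi=kf+q\circ h$ with $h\in C(X,\R)$. Then $g:=f+q\circ(h/k)$
satisfies $kg=\varphi\circ\pi$. By Lemma~\ref{lift}, $g=g'\circ\pi$ with $g'$
continuous, and so $[f]=[g]=\pi^*[g']$.
\end{proof}

The theorem of \cite{BKS} is the case $(X,G)=(\Omega,\R^n)$.
\medskip

\noindent
{\bf Remark:} Connectedness of $G$ cannot be dropped. A Sturmian subshift, with
$G=\Z$, is a Cantor set and so has $H^1=0$, while its maximal equicontinuous
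factor is a circle.

\section{A non-splitting example}\label{example}
When the cokernel of $\pi^*$ is finitely generated it is free by
Theorem~\ref{thm}, and the image of $\pi^*$ is then a direct summand. In general
it need not be. The example below, and the divisibility argument that finishes
it, are those of \cite{BKS}. We use Theorem~\ref{thm} in place of the
determination of the eigenvalues.

\subsection{The substitution and its cohomology}
Let $\Omega$ be the tiling space of the primitive substitution
$$\Phi:\quad a\mapsto abb,\quad b\mapsto aaa,$$
with tiles of length $1$. We have $\Phi^2(a)=abbaaaaaa$ and
$\Phi^2(b)=abbabbabb$. So $aa$ and $ba$ are allowed words, and the patches
$$\Phi^{2m}(a).\Phi^{2m}(a)\quad\mbox{and}\quad\Phi^{2m}(b).\Phi^{2m}(a),$$
with the dot at the origin, increase with $m$ to tilings $T,T'\in\Omega$. These
are distinct and agree on $[0,\infty)$, so $\Phi$ is non-periodic. Moreover, the
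distance between $T-t$ and $T'-t$ tends to $0$ as $t\to\infty$, so equicontinuity
of $\Omax$ forces $\pi(T)=\pi(T')$.

For $c\in\{a,b\}$, let $f_c\in C(\Omega,\T)$ take the value $q(s)$ on tilings
which contain a tile $[-s,1-s]$ of type $c$ with $0\le s\le1$, and the value $0$
on all other tilings. For a primitive non-periodic substitution in which all
substituted letters begin with the same letter, $H^1(\Omega)$ is the direct limit
of the transposed incidence matrix, the classes $[f_c]$ being the standard basis
of the first term. (This is the case $k=1$, $l=0$ of \cite[Theorem~4]{BD} and
its proof.) Here that gives
$$H^1(\Omega)=\bigcup_{m\ge0}A^{-m}\Z^2\subset\Q^2,\qquad
A=\begin{pmatrix}1&2\\3&0\end{pmatrix}.$$
We will use the elements
$$u:=[f_a+f_b]=\begin{pmatrix}1\\1\end{pmatrix},\quad
v:=[f_a]=\begin{pmatrix}1\\0\end{pmatrix},\quad
w:=3u-5v=\begin{pmatrix}-2\\3\end{pmatrix}.$$
Note that $Au=3u$ and $Aw=-2w$.

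\subsection{The image of $\pi^*$}
\begin{prop}[\cite{BKS}]
The subgroup $M:=\pi^*H^1(\Omax)$ is not a direct summand of $H^1(\Omega)$.
\end{prop}
\begin{proof}
Since $f_a+f_b$ is a factor map onto the rotation flow on $\T$, we have $u\in M$.

We claim that $v\notin M$. Otherwise $f_a=\varphi\circ\pi+q\circ h$ with
$\varphi$ and $h$ continuous. For $t\ge0$ let $\ell(t)$ be the length of the part
of $[-t,0]$ covered by the $a$-tiles of $T$, so that $f_a(T+t)=-q(\ell(t))$.
Define $\ell'(t)$ likewise from $T'$. As $\pi(T+t)=\pi(T'+t)$, the continuous
function
$$t\mapsto\ell(t)-\ell'(t)+h(T+t)-h(T'+t)$$
is integer valued, hence constant. Thus $\ell-\ell'$ is bounded. But $\ell(9^m)$
and $\ell'(9^m)$ count the $a$'s in $\Phi^{2m}(a)$ and $\Phi^{2m}(b)$, so they are
the two entries of $A^{2m}v$. These differ by $4^m$, because $(1,-1)A=-2(1,-1)$.
This proves the claim.

By Theorem~\ref{thm}, no non-zero multiple of $v$ lies in $M$. So $M$ has rank
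one, and
$$M\subset H^1(\Omega)\cap\Q u=\Z[1/3]\,u.$$
Suppose that $r:H^1(\Omega)\to M$ is a homomorphism which is the identity on $M$.
Since $w=(-2)^mA^{-m}w$, the element $r(w)$ is divisible in $\Z[1/3]\,u$ by every
power of $2$, and so $r(w)=0$. Then $5r(v)=3u$, which is impossible as
$3/5\notin\Z[1/3]$.
\end{proof}

\end{document}
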